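\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\di}{\partial}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{center}{\large\bf The normal law and a fractional Pauli principle\\ for anyon white noise}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent Let $q=e^{i\pi\alpha}$ with $0<\alpha<1$, and let $a^+(h)$, $a^-(h)$ be the creation and annihilation operators of a unit vector $h$ in the anyon Fock space with exchange phase $q$. The anyon normal law $\mu_\alpha$ is the vacuum distribution of the Gaussian white noise $\la\omega,h\ra=a^+(h)+a^-(h)$. We prove that $-\log\mu_\alpha(\{|x|>r\})$ is of exact order $r^{4/(1-\alpha)}$. Thus $\mu_\alpha$ has unbounded support, while its tail exponent exceeds $4$ however close the statistics is to the bosonic one. We also prove a Pauli principle for every anyon statistics: the largest occupation number of a mode, over all states of $n$ anyons, lies asymptotically between $\Gamma(\alpha)(\alpha n)^{1-\alpha}$ and $4/\pi$ times this number. In particular, anyon creation operators are unbounded, which answers a question left open by Bo\.zejko, Lytvynov and Wysocza\'nski. The proof of the tail estimate rests on an integrable structure. After discretization, $\la\omega,h\ra$ is the first Taylor coefficient of the antiperiodic transfer matrix of the six-vertex model, and in the vacuum state this matrix becomes a classical random polynomial.}

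\section{One mode of a quantum white noise}

\subsection{Bosons, fermions and real deformations}

Fix a unit vector $h$ of a one-particle space, and let $a^+(h)$ and $a^-(h)$ be its creation and annihilation operators in a Fock space. Two of the first questions about any particle statistics concern this pair of operators alone.

(A) How many of $n$ particles can occupy the mode $h$? In other words, what is the norm of $a^+(h)a^-(h)$ on the $n$-particle space?

(B) What is the normal law of the statistics, i.e., the vacuum distribution of $a^+(h)+a^-(h)$?

For bosons the answers are $n$ and the Gaussian distribution. For fermions they are $1$, which is the Pauli principle, and the symmetric Bernoulli distribution. Bo\.zejko and Speicher \cite{BS} interpolated between these cases with a real parameter from $(-1,1)$. In their model the creation operators are bounded, and the normal law is a compactly supported measure whose orthogonal polynomials are the continuous $q$-Hermite polynomials, see \cite{BKS}. In all these cases $a^+(h)$ and $a^-(h)$ satisfy a closed quadratic relation, from which the answers follow.

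\subsection{Earlier results for anyons}

Anyon statistics interpolates between bosons and fermions along the unit circle, with exchange phase $q=e^{i\pi\alpha}$. Its Fock representation is due to Liguori and Mintchev \cite{LM}, Goldin and Sharp \cite{GS}, and Goldin and Majid \cite{GM}. The corresponding Gaussian and L\'evy white noises were constructed by Bo\.zejko, Lytvynov and Wysocza\'nski \cite{BLW}. Bo\.zejko, Lytvynov and Rodionova \cite{BLR} studied their orthogonal polynomials and found the Meixner class among them.

For anyons, $a^+(h)$ and $a^-(h)$ satisfy no closed quadratic relation, and questions (A) and (B) become many-body problems. The absence of a one-dimensional theory is named in \cite{BLR} as the main obstacle to finding generating functions, even in the Gaussian case.

Concerning (A), Goldin and Majid \cite{GM} showed that $a^+(h)^m=0$ if $q^m=1$ and $q\ne1$. This exclusion principle is restricted to roots of unity, and it does not bound occupation numbers. Liguori and Mintchev \cite{LM} gave a criterion for the inequality $\|a^+(h)\|\le\|h\|$. It was shown in \cite[Section~3]{BLW} that the criterion fails for anyons with $q\ne-1$, and it was left open there whether $a^+(h)$ is bounded with a larger norm. For particular Hamiltonians, power laws for correlations and occupation numbers in the ground state are known in the physics literature, see e.g.\ \cite{Ha,Hao}. They give no upper bound for arbitrary states.

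Concerning (B), the moments of the anyon normal law are sums of multiple integrals indexed by pairings \cite{BLW}. These sums oscillate. To our knowledge, it was not known even whether the law has compact support.

\subsection{A one-dimensional theory for anyons --- an overview}

Let $0<\alpha<1$. We show that the maximal occupation number in (A) is of order $n^{1-\alpha}$, and we find the constant up to a factor smaller than $4/\pi$ (Theorem~\ref{pauli}). For the normal law $\mu_\alpha$ in (B), we prove (Theorem~\ref{tails}) that
$$-\log\mu_\alpha(\{|x|>r\})\asymp r^{4/(1-\alpha)},\qquad r\to\infty.$$
Neither result depends on the arithmetic nature of $\alpha$. The second does not follow from the first, which yields only an upper bound on the tail, with half of the correct exponent.

The upper bound in Theorem~\ref{pauli} comes from a positive combination of commutation relations. It was suggested by the proofs that chiral vertex operators of small charge are bounded, due to Rehren \cite{Rehren} and to Wassermann (see \cite{TL}). For the lower bound we use the Calogero--Sutherland wave function, whose anyonic interpretation is discussed in \cite{Ha}.

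To prove Theorem~\ref{tails}, we embed a discretization of $a^+(h)+a^-(h)$ into a commuting family of matrices $t(u)$, $u\in\C$. This is the antiperiodic six-vertex transfer matrix, studied in \cite{BBOY}. It turns the white noise into the derivative at zero of a random polynomial. The upper bound on the tail then follows from a Phragm\'en--Lindel\"of argument, and the lower bound from a comparison of the vacuum with a Bethe vector. We use the algebraic Bethe ansatz \cite{KBI} and Korepin's norm formula \cite{Korepin} as known tools. The link between lattice anyons and quantum groups is in \cite{LS}, and the link between quantum group generators and twisted spin chains is in \cite{PS}. Our analysis of the Bethe roots was guided by the work of Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ}, where the same growth exponent occurs in conformal field theory.

In Section~\ref{prelim} we describe the anyon Fock space, the normal law and its discretization. The results are stated in Section~\ref{main} and proved in Section~\ref{proofs}.

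We do not obtain the generating function asked for in \cite{BLR}. Our results also raise two further problems.

(i) Is the lower bound \eqref{bethebound} below an equality? It is for $N=1$.

(ii) Does $r^{-4/(1-\alpha)}\log\mu_\alpha(\{|x|>r\})$ converge, and does $\mu_\alpha$ have a density?

\section{Gaussian white noise for anyon statistics}\label{prelim}

\subsection{The anyon Fock space in ordered coordinates}

Let $X=\R^d$ and $\h=L^2(X,dx)$. All Hilbert spaces are complex, and scalar products are antilinear in the first argument. We write $x<y$ if the first coordinate of $x$ is smaller than that of $y$. Set $Q(x,y)=q$ for $x<y$ and $Q(x,y)=\bar q$ for $y<x$. Complex conjugation interchanges $q$ and $\bar q$, so all non-real phases are covered by the standing assumption
$$q=e^{i\pi\alpha},\qquad 0<\alpha<1.$$

A $Q$-symmetric function $f^{(n)}$, in the sense of \cite{BLW,BLR}, is determined by its values on ordered tuples. We identify it with the restriction of $n!f^{(n)}$ to such tuples. The anyon Fock space then becomes
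$$\F^Q(\h)=\bigoplus_{n=0}^\infty\F_n,\qquad \F_0=\C\Omega,\qquad \F_n=L^2(\{x_1<\dots<x_n\}).$$
We denote the number operator by $\mathsf N$. For $h\in\h$ and $\psi\in\F_n$, the creation operator acts by
$$(a^+(h)\psi)(x_0,\dots,x_n)=\sum_{j=0}^nq^jh(x_j)\,\psi(x_0,\dots,x_{j-1},x_{j+1},\dots,x_n).$$
Its adjoint on vectors with finitely many particles is $a^-(h)=\int_X\overline{h(x)}\,\di_x\,dx$, where
$$(\di_x\psi)(x_1,\dots,x_{n-1})=\bar q^{\,j}\,\psi(x_1,\dots,x_j,x,x_{j+1},\dots,x_{n-1}),\qquad j=\#\{i\mid x_i<x\}.$$
We have $\int_X\|\di_x\psi\|^2dx=n\|\psi\|^2$. By Bessel's inequality, every orthonormal system $(\varphi_j)$ in $\h$ therefore satisfies
\begin{equation}\label{bessel}
\sum_j\|a^-(\varphi_j)\psi\|^2\le n\|\psi\|^2,\qquad\psi\in\F_n.
\end{equation}
We will use the anyon commutation relation $\di_x\di_y^\dag=\delta(x,y)+Q(x,y)\di_y^\dag\di_x$, see \cite{LM,BLW}, in the form
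\begin{equation}\label{acr}
\|a^+(\varphi)\psi\|^2=\|\varphi\|^2\|\psi\|^2+\int_{X^2}\overline{\varphi(x)}\varphi(y)Q(x,y)\,(\di_y\psi,\di_x\psi)\,dx\,dy.
\end{equation}

\subsection{The anyon normal law}\label{law}

Let $\|h\|=1$ and put $F(x)=\int_{\{y<x\}}|h(y)|^2dy$. The map $F$ sends the measure $|h(x)|^2dx$ to the Lebesgue measure on $[0,1]$. For almost all pairs with respect to $|h(x)h(y)|^2dx\,dy$, we have $x<y$ if and only if $F(x)<F(y)$. Hence
$$(V\psi)(x_1,\dots,x_n)=h(x_1)\dotsm h(x_n)\,\psi(F(x_1),\dots,F(x_n))$$
defines an isometry of $\F^Q(L^2[0,1])$ into $\F^Q(\h)$, and
\begin{equation}\label{intertwine}
V\Omega=\Omega,\qquad a^\pm(h)V=Va^\pm(1).
\end{equation}

The anyon Gaussian white noise is the family $\la\omega,h\ra=a^+(h)+a^-(h)$ with real $h$. It is the case $\lambda=\eta=0$ of the Meixner-type noise in \cite{BLR}. By \eqref{intertwine}, the moments $(\Omega,\la\omega,h\ra^m\Omega)$ are the same for all unit vectors $h$. By \eqref{bessel}, they are at most $2^m\sqrt{m!}$. So they are the moments of a unique probability measure $\mu_\alpha$ on $\R$. This measure is symmetric, and we call it the anyon normal law.

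\subsection{Discretization}

For $M\in\mathbb N$, consider $(\C^2)^{\otimes M}$ with the orthonormal basis $e_Y$, $Y\subset\{1,\dots,M\}$. Let $\sigma_j^+e_Y=e_{Y\cup\{j\}}$ for $j\notin Y$ and $\sigma_j^+e_Y=0$ for $j\in Y$. Put $\sigma_j^-=(\sigma_j^+)^*$, $n_j=\sigma_j^+\sigma_j^-$, and
$$E=\frac1{\sqrt M}\sum_{j=1}^Mq^{n_1+\dots+n_{j-1}}\sigma_j^+.$$
For $Y=\{y_1<\dots<y_n\}$, identify $e_Y$ with the normalized indicator of the cube $\prod_i\big((y_i-1)/M,\,y_i/M\big)$. Then $(\C^2)^{\otimes M}$ is a subspace of $\F^Q(L^2[0,1])$, with $\Omega=e_\varnothing$ and $\mathsf N=\sum_jn_j$, and $E$ is the compression of $a^+(1)$ to this subspace. In particular, the norm of $E$ on $n$-particle vectors is at most $\|a^+(1)\restriction\F_n\|\le\sqrt{n+1}$.

Let $\mu_{\alpha,M}$ be the vacuum distribution of $E+E^*$. The projections onto the subspaces $(\C^2)^{\otimes M}$ preserve each $\F_n$ and converge strongly to the identity. So the moments of $\mu_{\alpha,M}$ converge to those of $\mu_\alpha$, and therefore
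\begin{equation}\label{weak}
\mu_{\alpha,M}\to\mu_\alpha\quad\text{weakly as }M\to\infty.
\end{equation}

\section{Main results}\label{main}

From now on, $K$ denotes a positive constant that depends only on $\alpha$ and may change from one occurrence to the next.

\subsection{A fractional Pauli principle}

For a unit vector $h\in\h$, define
$$\Lambda_n(h)=\|a^+(h)\restriction\F_n\|^2=\sup\big\{(\psi,a^+(h)a^-(h)\psi)\mid\psi\in\F_{n+1},\ \|\psi\|=1\big\}.$$
This is the maximal occupation number of the mode $h$ for $n+1$ anyons.

\begin{theorem}\label{pauli}
For every unit vector $h\in\h$ and all $n,l\in\mathbb N_0$,
\begin{equation}\label{twosided}
\frac{\Gamma(\alpha)\,\Gamma(1+n\alpha)}{\Gamma((n+1)\alpha)}\le\Lambda_n(h)\le\binom{l+\alpha}{l}^{-1}\Big(l+1+\frac{\sin\pi\alpha}{\pi\alpha}\,n\Big).
\end{equation}
Consequently, as $n\to\infty$,
\begin{equation}\label{asympt}
1+o(1)\le\frac{\Lambda_n(h)}{\Gamma(\alpha)(\alpha n)^{1-\alpha}}\le\Big(\frac{\sin\pi\alpha}{\pi\alpha(1-\alpha)}\Big)^{1-\alpha}+o(1).
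\end{equation}
\end{theorem}

Since $\sin\pi\alpha\le4\alpha(1-\alpha)$, the constant on the right of \eqref{asympt} is smaller than $4/\pi$. For $l=0$, both sides of \eqref{twosided} tend to the boson value $n+1$ as $\alpha\to0$, and to the fermion value $1$ as $\alpha\to1$. The next statement is immediate.

\begin{corollary}
Let $h\ne0$. The operators $a^\pm(h)(1+\mathsf N)^{-\beta}$ are bounded if and only if $\beta\ge(1-\alpha)/2$. In particular, $a^+(h)$ is unbounded, even when $q$ is a non-real root of unity and $a^+(h)$ is nilpotent.
\end{corollary}

\begin{remark}
Theorem~\ref{pauli} and its proof remain valid when $\h$ is replaced by $L^2(X\times\R,dx\otimes\nu)$, with the order taken from $X$. The anyon L\'evy white noises of \cite{BLW,BLR} act in the Fock space over this space.
\end{remark}

\subsection{Tails of the anyon normal law}

\begin{theorem}\label{tails}
For every $\alpha\in(0,1)$ there exist $c_1,c_2,r_0>0$ such that, for all $r\ge r_0$,
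$$\exp\big(-c_1r^{4/(1-\alpha)}\big)\le\mu_\alpha(\{|x|>r\})\le\exp\big(-c_2r^{4/(1-\alpha)}\big).$$
\end{theorem}

The exponent tends to $4$ as $\alpha\to0$, although the moments of $\mu_\alpha$ tend to the Gaussian ones. So the constants cannot be uniform in $\alpha$.

Let $(P_n)_{n=0}^\infty$ be the monic orthogonal polynomials of $\mu_\alpha$, and write their recurrence relation as $xP_n(x)=P_{n+1}(x)+\beta_nP_{n-1}(x)$.

\begin{corollary}\label{moments}
The moments $m_{2n}$ of $\mu_\alpha$ satisfy
$$K^{-1}n^{(1-\alpha)/2}\le m_{2n}^{1/n}\le Kn^{(1-\alpha)/2},\qquad n\in\mathbb N.$$
Moreover, $(\beta_1\dotsm\beta_n)^{1/n}\le Kn^{(1-\alpha)/2}$ and $\max_{j\le n}\beta_j\ge K^{-1}n^{(1-\alpha)/2}$.
\end{corollary}

\subsection{The integrable structure}

Theorem~\ref{tails} will be derived from two propositions. Put
$$p=e^{i\pi\alpha/2},\qquad s=2\sin(\pi\alpha/2),\qquad\varepsilon=\frac1{sM},$$
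so that $p^2=q$ and $p-\bar p=is$. For $u\in\C$, consider the following $2\times2$ matrices, whose entries are operators in $(\C^2)^{\otimes M}$:
\begin{gather*}
L_j(u)=\begin{pmatrix}p^{n_j}+\varepsilon u^2p^{1-n_j}&s\sqrt\varepsilon\,u\,\sigma_j^+\\[1mm] s\sqrt\varepsilon\,u\,\sigma_j^-&p^{-n_j}+\varepsilon u^2p^{n_j-1}\end{pmatrix},\\
T(u)=L_1(u)\dotsm L_M(u)=\begin{pmatrix}A(u)&B(u)\\C(u)&D(u)\end{pmatrix}.
\end{gather*}
The entries $A,D$ are even polynomials in $u$ and preserve the number of particles. The entries $B,C$ are odd polynomials; $B$ adds one particle and $C$ removes one. We set
$$t(u)=B(u)+C(u).$$

\begin{proposition}\label{family}
{\rm(i)} We have $t(u)t(v)=t(v)t(u)$ and $t(u)^*=t(\bar u)$. Furthermore,
$$\xi:=s^{-1/2}\,t'(0)=Ep^{-\mathsf N}+p^{\mathsf N}E^*,$$
and the vacuum distribution of $\xi$ is $\mu_{\alpha,M}$.

{\rm(ii)} If $u^2=-p|u|^2$ or $u^2=-\bar p|u|^2$, then $\|t(u)\|\le2e^{|u|^2/s}$.

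{\rm(iii)} For every $u\in\C$, the norm of $t(u)$ on vectors with fewer than $n$ particles is at most $2^ne^{(s+1/s)|u|^2}$.
\end{proposition}

For $x>0$, let $\theta(x)=2\arg(1-\bar qx)$, with values in $(0,2\pi(1-\alpha))$.

\begin{proposition}\label{bethe}
Let $N\in\mathbb N$.

{\rm(i)} The system
\begin{equation}\label{be}
k_j+\sum_{l\ne j}\theta(k_j/k_l)=2\pi(j-1+\alpha),\qquad j=1,\dots,N,
\end{equation}
has a unique solution in $(0,\infty)^N$. It satisfies $k_1<\dots<k_N<2\pi N$ and $k_1\le KN^{\alpha-1}$.

{\rm(ii)} For all sufficiently large $M$ there are $u_1,\dots,u_N>0$, with $u_j^2\to k_j$ as $M\to\infty$, such that the $N$-particle vector $\Psi=\prod_{j=1}^Nu_j^{-1}B(u_j)\,\Omega$ satisfies
$$\|\Psi\|^2\ge s^N,\qquad E^*E\,\Psi=\Big(1+2\sin(\pi\alpha)\sum_{j=1}^Nu_j^{-2}\Big)\Psi.$$
\end{proposition}

Since $E$ is a compression of $a^+(1)$, Proposition~\ref{bethe} and \eqref{intertwine} also give
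\begin{equation}\label{bethebound}
\Lambda_N(h)\ge1+2\sin(\pi\alpha)\sum_{j=1}^Nk_j^{-1}.
\end{equation}
For $N=1$, the right hand side equals the upper bound in \eqref{twosided} with $l=0$.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{pauli}}

We begin with the upper bound. Put $c=\sin(\pi\alpha)/\pi$. The function $q^{\sgn v}e^{-2\pi i\alpha v}$ on $(-1,1)$ is the restriction of a $1$-periodic function, whose $j$-th Fourier coefficient is $c/(j+\alpha)$. Therefore
\begin{equation}\label{fourier}
q^{\sgn v}=\sum_{j\in\mathbb Z}\frac c{j+\alpha}\,e^{2\pi i(j+\alpha)v}\quad\text{in }L^2(-1,1).
\end{equation}
For $\lambda\in\R$, let $h_\lambda=h\,e^{2\pi i\lambda F}$, with $F$ as in subsec.~\ref{law}. The system $(h_{j+\alpha})_{j\in\mathbb Z}$ is orthonormal. Taking $v=F(y)-F(x)$ in \eqref{fourier}, we get, for $m\in\mathbb Z$,
$$\overline{h_m(x)}h_m(y)Q(x,y)=\sum_{j\in\mathbb Z}\frac c{j-m+\alpha}\,\overline{h_{j+\alpha}(x)}\,h_{j+\alpha}(y)\quad\text{in }L^2(X^2).$$
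Let $\psi\in\F_n$ be a unit vector and let $\nu_j=\|a^-(h_{j+\alpha})\psi\|^2$. By \eqref{bessel}, $\sum_j\nu_j\le n$. The kernel $(\di_y\psi,\di_x\psi)$ is square integrable, so \eqref{acr} gives
\begin{equation}\label{linear}
\|a^+(h_m)\psi\|^2=1+\sum_{j\in\mathbb Z}\frac{c\,\nu_j}{j-m+\alpha}\,.
\end{equation}

We now take a positive combination of these identities. Consider the partial fraction expansion
$$\Pi(x):=\prod_{m=0}^l\frac{x-m}{x-m+\alpha}=1-\sum_{m=0}^l\frac{w_m}{x-m+\alpha}\,,\qquad w_m=\alpha\prod_{\substack{0\le i\le l\\ i\ne m}}\frac{m-i-\alpha}{m-i}\,.$$
Since $0<\alpha<1$, all $w_m$ are positive, and $\Pi(j)\ge0$ for every integer $j$. We have $w_0=\alpha\binom{l+\alpha}l$, and the expansion at infinity shows that $\sum_mw_m=\alpha(l+1)$. By \eqref{linear},
\begin{align*}
w_0\|a^+(h)\psi\|^2&\le\sum_{m=0}^lw_m\|a^+(h_m)\psi\|^2\\
&=\alpha(l+1)+c\sum_{j\in\mathbb Z}(1-\Pi(j))\nu_j\le\alpha(l+1)+cn.
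\end{align*}
This is the upper bound in \eqref{twosided}.

By \eqref{intertwine}, it suffices to prove the lower bound for $h=1$ on $[0,1]$. For $0<x_1<\dots<x_n<1$, let
$$\Delta_n(x_1,\dots,x_n)=\prod_{i<j}\big(2\sin\pi(x_j-x_i)\big)^\alpha.$$
Dyson's circular integral, see e.g.\ \cite{FW}, states that
$$\int_{[0,1]^n}\prod_{i<j}|e^{2\pi ix_i}-e^{2\pi ix_j}|^{2\alpha}\,dx_1\dotsm dx_n=\frac{\Gamma(1+n\alpha)}{\Gamma(1+\alpha)^n}\,,$$
and the left hand side is $n!\,\|\Delta_n\|^2$. Take $\psi=e^{i\pi\alpha n(x_0+\dots+x_n)}\Delta_{n+1}(x_0,\dots,x_n)$. For the principal branch and $0<|v|<1$,
$$(1-e^{2\pi iv})^\alpha=|2\sin\pi v|^\alpha\,e^{i\pi\alpha(v-\frac12\sgn v)}.$$
Using this with $v=x-x_j$, we find
$$(\di_x\psi)(x_1,\dots,x_n)=\bar p^{\,n}e^{i\pi\alpha(n+1)(x_1+\dots+x_n)}\Delta_n(x_1,\dots,x_n)\prod_{j=1}^n\big(1-e^{2\pi i(x-x_j)}\big)^\alpha.$$
As a function of $e^{2\pi ix}$, the last product extends continuously to the closed unit disc, is holomorphic inside, and equals $1$ at the origin. So its integral over $x\in[0,1]$ is $1$, and $|a^-(1)\psi|=\Delta_n$. Hence
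$$\Lambda_n(1)\ge\frac{\|\Delta_n\|^2}{\|\Delta_{n+1}\|^2}=\frac{(n+1)\Gamma(1+\alpha)\Gamma(1+n\alpha)}{\Gamma(1+(n+1)\alpha)}=\frac{\Gamma(\alpha)\Gamma(1+n\alpha)}{\Gamma((n+1)\alpha)}\,.$$

Finally, \eqref{asympt} follows from \eqref{twosided} with $l=\lfloor cn/(1-\alpha)\rfloor$ and Stirling's formula. Theorem~\ref{pauli} is proved.

\subsection{Proof of Proposition \ref{family}}

(i) The six-vertex matrix
$$R(x)=\begin{pmatrix}px-\bar px^{-1}&0&0&0\\0&x-x^{-1}&is&0\\0&is&x-x^{-1}&0\\0&0&0&px-\bar px^{-1}\end{pmatrix}$$
on $\C^2\otimes\C^2$ satisfies the Yang--Baxter equation
$$R_{12}(x/y)R_{13}(x)R_{23}(y)=R_{23}(y)R_{13}(x)R_{12}(x/y),$$
see \cite{Baxter,KBI}. Let the first tensor factor carry the matrix indices of $L_j$, and let the second be the $j$-th site, with the empty state as first basis vector. Comparing entries, we see that
\begin{equation}\label{LR}
L_j(u)=-i\sqrt\varepsilon\,u\;G\,R\big(ip^{-1/2}\sqrt\varepsilon\,u\big)\,G,\qquad u\ne0,
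\end{equation}
where $G=\operatorname{diag}(p^{1/4},p^{-1/4})$ acts in the first factor. The matrix $R(x)$ commutes with $G\otimes G$, and operators at different sites commute. Hence
\begin{equation}\label{RTT}
R(u/v)\,T_1(u)T_2(v)=T_2(v)T_1(u)\,R(u/v),
\end{equation}
where $T_1=T\otimes\mathbf1$ and $T_2=\mathbf1\otimes T$.

Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Since $R(x)$ commutes with $J\otimes J$, relation \eqref{RTT} also holds for $JT$. For generic $u,v$, multiply it by $R(u/v)^{-1}$ and take the trace over $\C^2\otimes\C^2$. As $t(u)$ is the trace of $JT(u)$, we get $t(u)t(v)=t(v)t(u)$. By continuity this holds for all $u,v$.

The entrywise adjoint of $L_j(u)$ is $JL_j(\bar u)J$. Therefore
\begin{equation}\label{adj}
A(u)^*=D(\bar u),\qquad B(u)^*=C(\bar u),
\end{equation}
and $t(u)^*=t(\bar u)$. Next,
$$B'(0)=s\sqrt\varepsilon\sum_{j=1}^Mp^{n_1+\dots+n_{j-1}}\,\sigma_j^+\,p^{-(n_{j+1}+\dots+n_M)}=\sqrt s\,Ep^{-\mathsf N},$$
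which gives the formula for $\xi$. The unitary $U=p^{\mathsf N(\mathsf N-1)/2}$ fixes $\Omega$ and satisfies $U^{-1}EU=Ep^{-\mathsf N}$. So $\xi$ and $E+E^*$ have the same vacuum distribution.

(ii) For real $x$ we have $|px-\bar px^{-1}|^2=(x-x^{-1})^2+s^2$, so $R(x)$ is a multiple of a unitary matrix. If $u^2=-p|u|^2$, the argument of $R$ in \eqref{LR} is real. Then $L_j(u)$ is $|1+\varepsilon pu^2|$ times a unitary operator, and
$$\|T(u)\|\le(1+\varepsilon|u|^2)^M\le e^{|u|^2/s}.$$
This bounds $B(u)$ and $C(u)$. The case $u^2=-\bar p|u|^2$ follows by taking adjoints.

(iii) Let $u\ne0$ and $\delta=|u|\sqrt{s/M}$. Expand $(e_{Y'},t(u)e_Y)$ as a sum over sequences of matrix indices. In a nonzero term the index changes exactly at the sites of $Y\triangle Y'$, and the direction of each change is prescribed. So there is at most one such term, and
$$|(e_{Y'},t(u)e_Y)|\le e^{|u|^2/s}\,\delta^{|Y\triangle Y'|}.$$
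The right hand side is symmetric in $Y$ and $Y'$. For $|Y|\le n$,
$$\sum_{Y'}\delta^{|Y\triangle Y'|}\,\delta^{|Y'|}=(2\delta)^{|Y|}(1+\delta^2)^{M-|Y|}\le2^ne^{s|u|^2}\delta^{|Y|}.$$
The statement follows from the Schur test with the weights $\delta^{|Y|}$, applied to sets with at most $n$ elements. Proposition~\ref{family} is proved.

\subsection{Proof of Proposition \ref{bethe}}

(i) The function $\theta$ is increasing, and $\theta(x)+\theta(1/x)=2\pi(1-\alpha)$. Let $\Phi$ be the even convex function with $\Phi(0)=0$ and $\Phi'(y)=\theta(e^y)-\pi(1-\alpha)$. Its derivative tends to $\pm\pi(1-\alpha)$ exponentially fast, so $\Phi(y)\ge\pi(1-\alpha)|y|-K$. Following the method of Yang and Yang \cite{YY}, we observe that in the variables $y_j=\log k_j$ the solutions of \eqref{be} are the critical points of
$$\mathcal Y(y)=\sum_j\big(e^{y_j}-2\pi(j-1+\alpha)y_j\big)+\sum_{j<l}\big(\pi(1-\alpha)(y_j+y_l)+\Phi(y_j-y_l)\big).$$
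The Hessian of $\mathcal Y$ is positive definite. If $y^*$ is the increasing rearrangement of $y$, then
$$\mathcal Y(y)\ge\mathcal Y(y^*)\ge\sum_j\big(e^{y_j^*}-2\pi\alpha j\,y_j^*\big)-KN^2.$$
So $\mathcal Y$ tends to $+\infty$ at infinity and has exactly one critical point.

The function $Z(k)=k+\sum_{l=1}^N\theta(k/k_l)$ is increasing, and \eqref{be} says that
\begin{equation}\label{count}
Z(k_j)=2\pi j-\pi(1-\alpha).
\end{equation}
Hence $k_1<\dots<k_N<2\pi N$.

We estimate $k_1$ by a comparison argument. Define
$$\varkappa(x)=\frac{x\,\theta'(x)}{2\pi}=\frac{x\sin\pi\alpha}{\pi(1-2x\cos\pi\alpha+x^2)}\,,\qquad(\mathcal Kv)(x)=\int_0^\infty\varkappa(x/y)\,v(y)\,\frac{dy}y\,.$$
The operator $\mathcal K$ preserves positivity, $\mathcal K1=1-\alpha$, and $(\mathcal K\mathbf1_{[y,\infty)})(x)=\theta(x/y)/2\pi$. By a classical integral of Euler, for $0<\gamma<1$,
$$\int_0^\infty\varkappa(x)\,x^{-\gamma}\,\frac{dx}x=\frac{\sin(\pi(1-\alpha)\gamma)}{\sin\pi\gamma}\,.$$
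We take $\gamma=1/(2-\alpha)$. Then $(1-\alpha)\gamma=1-\gamma$, so $\mathcal K$ fixes the function $x^\gamma$.

Let $\mathfrak n(x)=\alpha^{-1}+\#\{j\mid k_j\le k_Nx\}$. Clearly $\mathfrak n\ge N$ on $[1,\infty)$. Let $x<1$ and $\mathfrak n(x)=\alpha^{-1}+j$. Then $j<N$ and $k_Nx<k_{j+1}$, so \eqref{count} gives
$$(\mathcal K\mathfrak n)(x)\le\alpha^{-1}-1+\frac{Z(k_Nx)}{2\pi}\le\mathfrak n(x).$$
Next, let $v(x)=x^\gamma$ for $x<1$ and $v(x)=b$ for $x\ge1$. For $x<1$,
$$(\mathcal Kv)(x)-v(x)=\int_1^\infty\varkappa(x/y)\,(b-y^\gamma)\,\frac{dy}y\,.$$
On $(0,1]$ the ratio $\varkappa(x)/x$ lies between two positive constants, and $\gamma<1$. So we can choose $b>0$, depending only on $\alpha$, for which this integral is nonnegative for all $x<1$.

The bounded function $z=Nv/b-\mathfrak n$ now satisfies $z\le0$ on $[1,\infty)$ and $z\le\mathcal Kz$ on $(0,1)$. Thus $\sup z^+\le(1-\alpha)\sup z^+$, and so $z\le0$ everywhere. Letting $x$ increase to $k_1/k_N$, we obtain $N(k_1/k_N)^\gamma\le b/\alpha$. As $k_N<2\pi N$, this gives $k_1\le KN^{\alpha-1}$.

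\medskip

(ii) We first recall the standard formulas of the algebraic Bethe ansatz \cite[Chapter~VII]{KBI}, in our normalization. Put
$$f(u,v)=\frac{pu^2-\bar pv^2}{u^2-v^2}\,,\qquad g(u,v)=\frac{isuv}{u^2-v^2}\,.$$
The entries of \eqref{RTT} show that the operators $B(u)$ commute with each other, and that
\begin{align}
A(v)B(u)&=f(u,v)B(u)A(v)+g(v,u)B(v)A(u),\notag\\
D(v)B(u)&=f(v,u)B(u)D(v)-g(v,u)B(v)D(u),\notag\\
[C(u),B(v)]&=g(u,v)\big(A(v)D(u)-A(u)D(v)\big).\label{CB}
\end{align}
Also $C(u)\Omega=0$, $A(u)\Omega=\mathsf a(u)\Omega$ and $D(u)\Omega=\mathsf d(u)\Omega$, where
$$\mathsf a(u)=(1+\varepsilon pu^2)^M,\qquad\mathsf d(u)=(1+\varepsilon\bar pu^2)^M.$$
For $I\subset\{1,\dots,N\}$, let $\Psi_I=\prod_{j\in I}B(u_j)\,\Omega$. If $v^2$ and the numbers $u_j^2$, $j\in I$, are distinct, the above relations give
\begin{align}
A(v)\Psi_I&=\mathsf a(v)\prod_{l\in I}f(u_l,v)\,\Psi_I+\sum_{j\in I}g(v,u_j)\,\mathsf a(u_j)\!\!\prod_{l\in I\setminus\{j\}}\!\!f(u_l,u_j)\,B(v)\Psi_{I\setminus\{j\}},\label{actA}\\
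D(v)\Psi_I&=\mathsf d(v)\prod_{l\in I}f(v,u_l)\,\Psi_I-\sum_{j\in I}g(v,u_j)\,\mathsf d(u_j)\!\!\prod_{l\in I\setminus\{j\}}\!\!f(u_j,u_l)\,B(v)\Psi_{I\setminus\{j\}}.\label{actD}
\end{align}

We now choose the numbers $u_j$. Let
\begin{gather*}
\chi(k)=2M\arg(1+\varepsilon pk)=\int_0^k\frac{dx}{|1+\varepsilon px|^2}\,,\\
\Theta_j=\chi(u_j^2)+\sum_{l\ne j}\theta(u_j^2/u_l^2).
\end{gather*}
The integral is smooth in $(\varepsilon,k)$ and equals $k$ at $\varepsilon=0$. The Hessian of $\mathcal Y$ is invertible, so the implicit function theorem applies. For large $M$ it gives distinct $u_j>0$ with $\Theta_j=2\pi(j-1+\alpha)$ and $u_j^2\to k_j$. For positive arguments,
$$\frac{\mathsf a(u_j)}{\mathsf d(u_j)}=e^{i\chi(u_j^2)},\qquad\frac{f(u_l,u_j)}{f(u_j,u_l)}=q\,e^{i\theta(u_j^2/u_l^2)}.$$
Since $e^{i\Theta_j}=q^2$, the $u_j$ solve the Bethe equations with twist $\zeta=p^{-N-1}$:
\begin{equation}\label{twisted}
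\zeta\,\mathsf a(u_j)\prod_{l\ne j}f(u_l,u_j)=\bar\zeta\,\mathsf d(u_j)\prod_{l\ne j}f(u_j,u_l),\qquad j=1,\dots,N.
\end{equation}
By \eqref{actA}--\eqref{twisted}, for small real $v$,
\begin{equation}\label{eigen}
\big(\zeta A(v)+\bar\zeta D(v)\big)\Psi=2\operatorname{Re}\bigg[\bar p\,(1+\varepsilon pv^2)^M\prod_{j=1}^N\frac{u_j^2-\bar qv^2}{u_j^2-v^2}\bigg]\Psi.
\end{equation}

Let us compare the coefficients of $v^2$ in \eqref{eigen}. Since $\bar p(1-\bar q)=is\bar q$, the coefficient on the right is
$$2/s+2s\sin(\pi\alpha)\sum_ju_j^{-2}.$$
To compute the left hand side, put $W=\sum_{i<j}\sigma_i^+\,\bar q^{\,n_{i+1}+\dots+n_{j-1}}\sigma_j^-$. On $N$-particle vectors,
$$ME^*E=M-N+\bar qW+qW^*,$$
and the coefficient of $v^2$ in $\zeta A(v)$ is $\varepsilon(M-N+\bar qN+s^2\bar qW)$. By \eqref{adj}, the coefficient in $\bar\zeta D(v)$ is the adjoint of this operator. As $q+\bar q=2-s^2$, the sum of the two is $2/s-s+sE^*E$. The eigenvalue equation for $E^*E$ follows.

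It remains to estimate the norm. We use Korepin's theorem \cite{Korepin}, see also \cite[Chapter~X]{KBI}, for the monodromy matrix $\operatorname{diag}(\zeta,\bar\zeta)T(u)$. It states that, for a solution of \eqref{twisted} with distinct $u_j^2$,
\begin{multline*}
\Big(\Omega,\prod_jC(u_j)\prod_jB(u_j)\,\Omega\Big)\\
=s^N\prod_j\mathsf a(u_j)\mathsf d(u_j)\prod_{j\ne l}f(u_j,u_l)\,\det\bigg(\frac{\partial\Theta_j}{\partial\log u_l^2}\bigg)_{j,l=1}^N.
\end{multline*}
By \eqref{adj}, the left hand side is $\|\Psi\|^2\prod_ju_j^2$. For positive arguments we have $f(u_j,u_l)f(u_l,u_j)=|f(u_j,u_l)|^2\ge1$. The matrix in the determinant is the sum of the diagonal matrix with entries $u_j^2\chi'(u_j^2)$ and the graph Laplacian with symmetric positive weights $2\pi\varkappa(u_j^2/u_l^2)$. The latter is positive semidefinite, so the determinant is at least $\prod_ju_j^2\chi'(u_j^2)$. Therefore
$$\|\Psi\|^2\ge s^N\prod_j|1+\varepsilon pu_j^2|^{2M-2}\ge s^N,$$
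where we used $\operatorname{Re}p>0$. Proposition~\ref{bethe} is proved.

\subsection{Proof of Theorem \ref{tails}: the upper bound}

By Proposition~\ref{family}~(i), the coefficients of the polynomial $t(u)$ are commuting self-adjoint matrices. Fix an orthonormal basis of their joint eigenvectors $\eta$, and write $t(u)\eta=\tau_\eta(u)\eta$. We give $\eta$ the probability $|(\eta,\Omega)|^2$, and denote probability and expectation by $\mathbb P$ and $\mathbb E$. Then $\tau$ is a random odd polynomial with real coefficients. The operator $\xi$ becomes the random variable $s^{-1/2}\tau'(0)$, whose distribution is $\mu_{\alpha,M}$. For $m\in\mathbb N$, set
$$\mathcal M_m=\max_{|u|^2\le4m}|\tau(u)|.$$
We stress that the constants $K$ below do not depend on $M$.

\begin{lemma}\label{maxmod}
We have $\mathbb E\,\mathcal M_m^{2m}\le e^{Km^2}$ for all $m\in\mathbb N$.
\end{lemma}

\begin{proof}
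By Proposition~\ref{family}~(iii),
$$\mathbb E\,|\tau(u)|^{2m}=\|t(u)^m\Omega\|^2\le4^{m^2}e^{2m(s+1/s)|u|^2}.$$
The function $|\tau|^{2m}$ is subharmonic. By the Poisson formula, $\mathcal M_m^{2m}$ is at most three times its mean over the circle $|u|^2=16m$. Now take expectations.
\end{proof}

\begin{lemma}\label{PL}
Let $K_0\ge1$ depend only on $\alpha$. If $\mathcal M_m\le e^{K_0m}$, then $|\tau'(0)|\le Km^{(1-\alpha)/2}$.
\end{lemma}

\begin{proof}
Put $\tilde\tau(u)=\frac12\tau(u)\exp(u^2/\sin\pi\alpha)$. On the four rays in Proposition~\ref{family}~(ii) we have $\operatorname{Re}(u^2)/\sin\pi\alpha=-|u|^2/s$, and hence $|\tilde\tau|\le1$. On the disc of radius $\varrho=2\sqrt m$ we have
$$\log|\tilde\tau|\le H:=(K_0+4/\sin\pi\alpha)\,m.$$

The rays cut this disc into two sectors of angle $\pi(2-\alpha)/2$ and two of the smaller angle $\pi\alpha/2$. In a sector of angle $\pi/\beta$, the harmonic measure of the circular arc at a point $u$ is at most $\frac4\pi\arctan\big((|u|/\varrho)^\beta\big)$, as one sees by mapping the sector onto a half-disc. The maximum principle in each sector gives
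$$\log|\tilde\tau(u)|\le2H\,(|u|/\varrho)^{2/(2-\alpha)},\qquad|u|\le\varrho.$$
Thus $|\tilde\tau|\le e^2$ on the circle of radius $\varrho H^{-(2-\alpha)/2}$. By Cauchy's inequality,
$$|\tau'(0)|=2|\tilde\tau'(0)|\le2e^2H^{1-\alpha/2}/\varrho\le Km^{(1-\alpha)/2}.$$
\end{proof}

By Lemma~\ref{maxmod} and Markov's inequality, there is $K_0\ge1$ such that $\mathbb P(\mathcal M_m>e^{K_0m})\le e^{-m^2}$ for all $m$ and $M$. Lemma~\ref{PL} then gives
$$\mu_{\alpha,M}\big(\{|x|>Km^{(1-\alpha)/2}\}\big)\le e^{-m^2}.$$
The set here is open, so by \eqref{weak} the same inequality holds for $\mu_\alpha$. For large $r$, we take the largest $m$ with $Km^{(1-\alpha)/2}\le r$ and obtain the upper bound.

\subsection{Proof of Theorem \ref{tails}: the lower bound}

In the state $\Psi$ of Proposition~\ref{bethe}, the variable $\xi$ takes large values with substantial probability. The next lemma lets us transfer this to the vacuum.

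\begin{lemma}\label{overlap}
Let $|u_j|^2\le7N$ for $j=1,\dots,N$. Then every basis vector $\eta$ satisfies
$$\Big|\Big(\eta,\prod_{j=1}^Nu_j^{-1}B(u_j)\,\Omega\Big)\Big|\le\big(\mathcal M_{2N}(\eta)+e^{KN}\big)^N\,|(\eta,\Omega)|.$$
\end{lemma}

\begin{proof}
The scalar product on the left is a polynomial in $u_1,\dots,u_N$. By the maximum principle in each variable, it suffices to prove the estimate on the torus $|u_j|^2=7N+j$, $j=1,\dots,N$. There $|u_j|\ge1$, so we may drop the factors $u_j^{-1}$.

On this torus, for $l\ne j$,
$$|f(u_l,u_j)|\le\frac{16N}{|l-j|}\,,\qquad|g(u_l,u_j)|\le16N,\qquad|\mathsf a(u_j)|,\,|\mathsf d(u_j)|\le e^{8N/s}.$$
For fixed $j$, a product of the factors $f(u_l,u_j)$, or of the factors $f(u_j,u_l)$, over any set of indices $l\ne j$ is therefore bounded in modulus by
$$\frac{(16N)^{N-1}}{(j-1)!\,(N-j)!}\le e^{32N}.$$
Call a linear combination admissible if the absolute values of its coefficients sum to at most $e^{KN}$. Let $i\notin I$. By \eqref{actA} and \eqref{actD}, the vectors $A(u_i)\Psi_I$ and $D(u_i)\Psi_I$ are admissible combinations of vectors $\Psi_{I'}$ with $I'\subset I\cup\{i\}$ and $|I'|=|I|$. By \eqref{CB},
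$$C(u_i)\Psi_I=\sum_{j\in I}g(u_i,u_j)\prod_{l\in I,\ l<j}B(u_l)\,\big(A(u_j)D(u_i)-A(u_i)D(u_j)\big)\Psi_{\{l\in I\mid l>j\}}.$$
We apply the previous observation twice in each term and enlarge $K$. This shows that $C(u_i)\Psi_I$ is an admissible combination of vectors $\Psi_{I'}$ with $I'\subset I\cup\{i\}$ and $|I'|=|I|-1$.

Let $b_n=\max_{|I|\le n}|(\eta,\Psi_I)|$. Since $|u_i|^2\le8N$ and
$$\Psi_{I\cup\{i\}}=t(u_i)\Psi_I-C(u_i)\Psi_I,$$
we get $b_{n+1}\le(\mathcal M_{2N}(\eta)+e^{KN})\,b_n$. As $b_0=|(\eta,\Omega)|$, the lemma follows.
\end{proof}

Fix $N$. Let $\Psi$ be the vector from Proposition~\ref{bethe}, and let $\lambda\ge1$ be the corresponding eigenvalue of $E^*E$. By that proposition, there is $c_0>0$, depending only on $\alpha$, such that for all sufficiently large $M$
$$\lambda\ge2c_0^2N^{1-\alpha},\qquad u_j^2\le7N\quad(j=1,\dots,N).$$
Let $\mathcal S$ be the event $\{\xi^2\ge\lambda/2\}$. We write $\mathbf1_{\mathcal S}$ both for its indicator and for the corresponding spectral projection.

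The two summands of $\xi$ map $\Psi$ to orthogonal vectors, so $\|\xi\Psi\|^2\ge\|E\Psi\|^2=\lambda\|\Psi\|^2$. The bound $\sqrt{n+1}$ for $E$ on $n$-particle vectors gives $\|\xi^2\Psi\|\le4(N+2)\|\Psi\|$. Hence
$$\frac\lambda2\,\|\Psi\|^2\le(\mathbf1_{\mathcal S}\Psi,\xi^2\Psi)\le4(N+2)\,\|\mathbf1_{\mathcal S}\Psi\|\,\|\Psi\|.$$
Since $\lambda\ge1$ and $\|\Psi\|^2\ge s^N$, it follows that
\begin{equation}\label{below}
\|\mathbf1_{\mathcal S}\Psi\|^2\ge\frac{s^N}{64(N+2)^2}\,.
\end{equation}
On the other hand, we apply Lemma~\ref{overlap}, the Cauchy--Schwarz inequality, and Lemma~\ref{maxmod} with $m=2N$. This gives
\begin{equation}\label{above}
\|\mathbf1_{\mathcal S}\Psi\|^2=\sum_{\eta\in\mathcal S}|(\eta,\Psi)|^2\le\mathbb E\big[\mathbf1_{\mathcal S}\,(\mathcal M_{2N}+e^{KN})^{2N}\big]\le e^{KN^2}\,\mathbb P(\mathcal S)^{1/2}.
\end{equation}
By \eqref{below} and \eqref{above}, for all sufficiently large $M$,
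$$\mu_{\alpha,M}\big(\{|x|\ge c_0N^{(1-\alpha)/2}\}\big)\ge\mathbb P(\mathcal S)\ge e^{-KN^2}.$$
The set here is closed, so by \eqref{weak} its $\mu_\alpha$-measure is also at least $e^{-KN^2}$. For large $r$, we take the smallest $N$ with $c_0N^{(1-\alpha)/2}>r$ and obtain the lower bound. Theorem~\ref{tails} is proved.

\subsection{Proof of Corollary \ref{moments}}

We have
$$m_{2n}=2n\int_0^\infty r^{2n-1}\mu_\alpha(\{|x|>r\})\,dr.$$
So the upper bound in Theorem~\ref{tails} and Stirling's formula give $m_{2n}\le K^nn^{n(1-\alpha)/2}$. For the converse, use $m_{2n}\ge r^{2n}\mu_\alpha(\{|x|>r\})$ with $r=r_0n^{(1-\alpha)/4}$. Finally, $m_{2n}$ is the sum over Dyck paths of length $2n$ in which a step down from height $j$ has weight $\beta_j$. Therefore
$$\beta_1\dotsm\beta_n\le m_{2n}\le4^n\max_{j\le n}\beta_j^{\,n},$$
which gives the remaining two inequalities.

\end{document}
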